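# SUPERWORMHOLES AT ONE LOOP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute at one loop the bilocal $D$ term induced by spherically symmetric wormholes in N=1 supergravity, for any number of massless chiral multiplets and any Kähler potential. The result is determined up to a constant and local four-derivative couplings. The fermionic fluctuation equations have four zero modes for each end of the wormhole, and no others. The bosonic and fermionic determinants do not cancel, and they fix the exponent with which the $D$ term diverges at the imaginary distance bound.

## 1. Introduction

Euclidean wormholes [1] are among the few nonperturbative effects of gravity that can be studied without an ultraviolet completion. Seen from far away, each end of a wormhole is a local vertex for the light fields [2]. Anglin and Myers [3] showed that these vertices are $D$ terms for one canonical Wess-Zumino multiplet coupled to N=1 supergravity. They exhibited four fermionic zero modes at each end and assumed that the remaining determinants cancel. The coefficient $\hat B_q$ of the charge $q$ vertex was left undetermined. Here we evaluate the determinants for $n$ chiral multiplets with an arbitrary Kähler potential and no superpotential. In the model of [3] we find $\hat B_q\propto q^{9/4}$ at large charge.

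Section 2 obtains the one-loop measure for gravity coupled to a sigma model. Section 3 adds the fermions and gives the main result. Section 4 evaluates it in two classes of models and concludes. The supergravity calculations, together with an independent check, are collected in an appendix.

We consider wormholes whose throat radius $L$ is far above the Planck length, but far below the scale on which the background varies. Such a solution exists only when the scalars at its two ends are joined by a geodesic of imaginary length $id$, where $d=\pi\sqrt{3/2}$ in units $8\pi G=1$ [4]. This separation defines the imaginary distance bound [5]. If the length is $i(d-\tau)$, large wormholes dominate as $\tau\to0$, and the loop expansion is under control. We will show that the induced bilocal Kähler potential then behaves as

$$
\mathcal K\propto\mathcal D^{-1/2}\,\tau^{-(b+3)/2},\qquad
b=\frac{63}{8}+\frac n{12}+\frac1{32}\int_{-\pi/2}^{\pi/2}du\,\cos^3\!u\ \mathrm{tr}\,(1+J)^2 .\tag{1}
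$$

Here $J(u)$ is the curvature matrix of the target along the geodesic, and $\mathcal D$ is an explicit convergent product. We work at the usual level of semiclassical field theory. In particular we assume that these saddlepoints contribute, and we do not compute their overall phase.

The closest later work is that of Martucci, Risso, Valenti and Vecchi [6]. They constructed the eight goldstino modes in shift-symmetric models and argued that regular wormholes give only $D$ terms (see also [7]). The N=2 analysis of [8] leaves aside possible further fermionic zero modes. Maldacena, Maloney and McPeak [5] write the size integral with an unspecified power of $L$, which is the power we compute. Bosonic stability is studied in [9], and one-loop effects for de Sitter wormholes in [10]. Our method of combining heat kernel coefficients with collective co-ordinates is the standard one [11].

## 2. The Bosonic Wormhole

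Take $m$ real scalars, continued to complex values, with Lagrangian $\sqrt g\,(-\frac12R+\frac12G_{AB}\nabla\phi^A\!\cdot\!\nabla\phi^B)$. The spherical wormholes are [1,4]

$$
ds^2=a^2(d\eta^2+d\Omega_3^2),\qquad a^2=L^2\cosh2\eta,\qquad \frac{d\phi^A}{du}=i\sqrt{\tfrac32}\;e^A .\tag{2}
$$

Here $e$ is the unit tangent of a geodesic, and $u$ is the harmonic function defined by $\sin u=\tanh2\eta$. A prime will denote $\partial_\eta$, and $r$ will denote $a$ far from the throat. We have

$$
H\equiv \frac{a'}a=\sin u,\qquad u'=2\cos u=\frac{2L^2}{a^2},\qquad R_{\mu\nu}=-\tfrac32P_\mu P_\nu,\quad P_\mu\equiv\nabla_\mu u .
$$

We call the wormhole *regular* if $G$ is analytic and nondegenerate along the whole geodesic, endpoints included. We consider only regular wormholes.

The action vanishes on (2) for every $L$. Suppose the boundary values are moved so that the geodesic has length $i(d-\tau)$, while $L$ is held fixed by a constraint [12]. To first order, the action changes by the boundary momentum $2\pi^2\cdot i\sqrt6L^2$ times the displacement $-i\tau$. Thus, as in [5],

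$$
S=2\sqrt6\,\pi^2L^2\,\big(\tau+O(\tau^2)\big).\tag{3}
$$

Now expand the scalars in normal co-ordinates $\xi$, using a frame parallel along the geodesic. The metric fluctuation couples to $\xi$ only through $G(\partial_\mu\phi,\nabla_\nu\xi)$, and the target curvature term annihilates $e$. The quadratic action therefore splits into two parts.

The metric and the component of $\xi$ along $e$ have the action of gravity coupled to one free scalar. This part is the same for every target, and we call it the *universal sector*. The other $m-1$ components have the operator

$$
-\nabla^2+\frac{\cos^2u}{a^2}\,J(u),\qquad J_{ab}=6\,\mathcal R(e_a,e,e,e_b).\tag{4}
$$

Here $\mathcal R$ is the target curvature, with the sign for which $J$ is six times the Gaussian curvature when $m=2$.

We first need the zero modes of the universal sector. By a zero mode we mean a linearized solution which is $O(r^{-2})$ at both ends in orthonormal frames, with the corresponding fall-off for derivatives. Gauge transformations whose parameters vanish at infinity are discarded. We treat one harmonic on $S^3$ at a time, with $j=\ell+1$, using the standard gauge invariant equations [13].

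For $j\ge3$, the tensor amplitude $h$ and the Bardeen potential $\Psi$ obey

$$
(ah)''=(j^2+\cos^2u)\,ah,\qquad (a^3\Psi)''=(j^2-3\cos^2u)\,a^3\Psi .
$$

Both potentials are positive, so neither equation has a decaying solution. When $\Psi=0$, the momentum constraint makes the scalar harmonic pure gauge. It does the same for the vector harmonics, except for the Killing vectors of $S^3$, which an $\eta$-dependent rotation removes.

For the scalar harmonic $j=2$, choose a gauge in which the scalar and the metric on the spheres are unperturbed. The momentum constraint then leaves the mean curvature of the spheres unperturbed. The Hamiltonian constraint forces the lapse perturbation to vanish, and with it the shift. For $j=1$, the general solution is (2), and the only decaying variation that is not pure gauge is that of $L$.

Apart from the size, then, every zero mode is a diffeomorphism. The fall-off requires its generator to approach a flat Killing vector at each end. Six of these twenty generators are isometries of (2). There remain eight translations $x_\pm^\mu$ and six relative rotations, which with $L$ make **fifteen collective co-ordinates**.

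In de Donder gauge the ghost operator is $-\nabla^2-\mathrm{Ric}$, which is positive. The gauge-fixing function of a decaying solution obeys the ghost equation and so vanishes. Hence gauge fixing adds no zero modes.

To find the measure, write $g=L^2\hat g$ and $x=L\hat x$. The action becomes $L^2\hat S$, with $\hat S$ independent of $L$. Fix the collective co-ordinates by constraints near the throat. Each constraint removes a direction whose Gaussian width would be $1/L$, and so supplies a factor $L$. The rotations have finite volume, and we obtain

$$
L^{15}\,d^4\hat x_+\,d^4\hat x_-\,\frac{dL}L=d^4x_+\,d^4x_-\,L^6\,dL .\tag{5}
$$

The remaining Gaussian integral is divided by its value on two copies of flat space. The operators approach their flat forms with relative corrections $O(L^2/r^2)$, and all decaying solutions have been removed, so this ratio is infrared finite. It depends on $L$ only through $\mu L$, where $\mu$ is the renormalization scale.

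For an operator $-\nabla^2-E$ with bundle curvature $\Omega$, the factor $\det^{-1/2}$ scales as $(\mu L)^b$, where [14]

$$
b=\Big\langle\mathrm{tr}\Big[\tfrac12\big(E+\tfrac16R\big)^2+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}+\tfrac1{180}\big(\mathrm{Riem}^2-\mathrm{Ric}^2\big)\Big]\Big\rangle,\qquad
\langle X\rangle\equiv\frac1{16\pi^2}\int\!\sqrt g\,X .\tag{6}
$$

No subtraction is made for zero modes, since their measure carries the same power of $\mu L$. The metric (2) is conformally flat and has $R=-6a^{-2}\cos^2u$. With $E_4=\mathrm{Riem}^2-4\,\mathrm{Ric}^2+R^2$, this gives

$$
\langle R^2\rangle=\langle\mathrm{Ric}^2\rangle=3,\qquad\langle\mathrm{Riem}^2\rangle=5,\qquad\langle E_4\rangle=-4 .\tag{7}
$$

The on-shell divergence of gravity with one massless scalar, ghosts included, is known and gauge independent. In the normalization (6) it is $\frac{203}{40}R^2+\frac{213}{180}E_4$. The first coefficient is twice the $203/80$ of 't Hooft and Veltman [15], and the second is the Euler term [16]. The universal sector therefore contributes $1259/120$.

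We evaluate the determinant of (4) in full. Write the operator as $-\nabla^2+R/6+U$, with

$$
U=V/a^2,\qquad V=(1+J)\cos^2u .
$$

The conformal operator $-\nabla^2+R/6$ is independent of the target, and contributes $1/90$ to $b$ for each scalar. Let $\mathcal G$ be its Green function. After a Weyl transformation to the cylinder, $\det(1+U\mathcal G)$ separates into the radial problems

$$
\zeta''=(j^2+V)\zeta,\qquad j=1,2,\dots,
$$

each with multiplicity $j^2$. Take the matrix solution with $\zeta\to e^{j\eta}$ as $\eta\to-\infty$, and define $F_j=\lim_{\eta\to\infty}e^{-j\eta}\zeta$. The radial determinant ratio is $\det F_j$ [17]. We assume that no $\det F_j$ vanishes, since otherwise there are further bosonic zero modes.

Only the first two orders in $V$ need renormalization. The first is $\mathrm{Tr}\,U\mathcal G$. On a conformally flat space the renormalized $\mathcal G(x,x)$ is a multiple of $R$, so this is a local counterterm. The second is

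$$
-\tfrac18\sum_j\int d\eta_1\,d\eta_2\ \mathrm{tr}\,V(\eta_1)V(\eta_2)\,e^{-2j|\eta_1-\eta_2|}.
$$

It diverges only logarithmically, so any cut-off at fixed proper distance gives the covariant answer up to a multiple of $\langle\mathrm{tr}\,U^2\rangle$. Choose $|\eta_1-\eta_2|>1/\mu a$. Adding and subtracting $\int\mathrm{tr}V^2/8j$ in each term leaves a convergent sum, together with $-\frac18\int d\eta\,\mathrm{tr}V^2\ln(\mu a/2)$. Up to local counterterms,

$$
\ln\det(1+U\mathcal G)=\ln\mathcal D-\tfrac18\ln(\mu L)\int d\eta\ \mathrm{tr}V^2 ,
$$

where

$$
\ln\mathcal D=\sum_{j\ge1}j^2\Big[\ln\det F_j-\frac1{2j}\int d\eta\,\mathrm{tr}V+\frac1{8j^3}\int d\eta\,\mathrm{tr}V^2\Big]+\frac1{16}\int d\eta\,\mathrm{tr}V^2\ln\cos u .\tag{8}
$$

The bracket is $O(j^{-5})$, so the sum converges.

Collecting these factors, a wormhole contributes $\int d^4x_+\,d^4x_-\,\mathcal K_B$, with

$$
\mathcal K_B=C_B\,e^{-S_4}\,\mathcal D^{-1/2}\int dL\;L^6(\mu L)^{b_B}\,e^{-2\sqrt6\pi^2L^2\tau},\tag{9}
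$$

$$
b_B=\frac{1259}{120}+\frac{m-1}{90}+\frac1{32}\int du\,\cos^3\!u\ \mathrm{tr}(1+J)^2 .\tag{10}
$$

The constant $C_B$ depends only on $m$. It contains the phase from rotating the contours of wrong-sign modes in the universal sector. The quantity $S_4$ is the value on (2) of the four-derivative terms in the action, renormalized at $\mu$, and it is independent of $L$. Higher loops and higher derivatives are suppressed by $L^{-2}$ times powers of $\ln L$.

## 3. The Superwormhole

We now take N=1 supergravity with $n$ chiral multiplets, Kähler potential $K$, and no superpotential. We need four properties of this theory, the last three of which are derived in Appendix A.

1) The bosonic theory is that of section 2, with $m=2n$ and $G=2K_{i\bar\jmath}\,d\phi^id\bar\phi^{\bar\jmath}$. Bosons and fermions do not mix at quadratic order.

2) In frames parallel along the geodesic, the quadratic fermion action is independent of $K$ and of the geodesic. It describes $n-1$ free Weyl fermions, together with the gravitino coupled to a single goldstino.

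3) There are exactly eight fermionic zero modes, all normalizable. Four reduce to rigid supersymmetries at each end, and vanish at the other.

4) The fermions and their ghosts contribute

$$
b_F=-\frac{229}{90}+\frac{11}{180}(n-1).\tag{11}
$$

By property 3, the Grassmann collective co-ordinates are two four-spinors $\theta_\pm$. The fermion action also scales as $L^2$ if we set $\theta=L^{1/2}\hat\theta$. Each fermionic constraint supplies a factor $1/L$, so (5) is multiplied by

$$
L^{-8}\,d^4\hat\theta_+\,d^4\hat\theta_-=L^{-4}\,d^4\theta_+\,d^4\theta_- .
$$

By properties 2 and 4, the rest of the fermionic integral is a constant times $(\mu L)^{b_F}$.

The dependence on $\theta_\pm$ is generated by rigid supersymmetry at the two ends. As in [3], it promotes the boundary values of the scalars to superfields $\Phi_\pm=\Phi(x_\pm,\theta_\pm)$. Terms containing superspace derivatives are of higher order in the external momenta. The leading wormhole vertex is therefore

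$$
\int d^4x_+\,d^4\theta_+\int d^4x_-\,d^4\theta_-\ \mathcal K(\Phi_+,\bar\Phi_+;\Phi_-,\bar\Phi_-),
$$

with

$$
\boxed{\ \mathcal K=C\,e^{-S_4}\,\mathcal D^{-1/2}\int dL\;L^2(\mu L)^{b}\,e^{-2\sqrt6\pi^2L^2\tau}\ }\tag{12}
$$

The exponent $b=b_B+b_F$ is the one quoted in (1). The constant $C$ is nonzero and depends only on $n$. Any finite counterterms needed to preserve supersymmetry are included in $S_4$.

For $\mathrm{Re}\,b>-3$ and $\mathrm{Re}\,\tau>0$, the size integral gives

$$
\mathcal K\simeq\tfrac12\,C\,e^{-S_4}\,\mathcal D^{-1/2}\,\mu^b\ \Gamma\!\Big(\frac{b+3}2\Big)\,\big(2\sqrt6\,\pi^2\tau\big)^{-(b+3)/2}.\tag{13}
$$

It is dominated by $L^2\sim1/\tau$, so the relative corrections are of order $\tau$ times powers of $\ln\tau$.

Since $\langle E_4\rangle$ is the same for all these wormholes, the modulus of $C$ can be absorbed in the Gauss-Bonnet coupling. The exponent $b$ is independent of the renormalization scheme and of all higher-derivative couplings. Whenever $J$ has real eigenvalues,

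$$
b\ \ge\ \frac{63}8+\frac n{12}.
$$

In all such theories the $D$ term diverges at the imaginary distance bound at least as fast as $\tau^{-87/16-n/24}$.

## 4. Conclusion

The determinant (8) is explicit whenever $J$ is constant. An eigenvalue $J=-4\nu^2$ gives a Pöschl-Teller potential, for which

$$
F_j=\frac{\Gamma(\frac j2)\,\Gamma(\frac j2+1)}{\Gamma(\frac{j+1}2-\nu)\,\Gamma(\frac{j+1}2+\nu)} .\tag{14}
$$

In the model of [3], $n=1$ and $J=0$, so that

$$
b=\frac{63}8+\frac1{12}+\frac1{24}=8,\qquad\mathcal K\propto\tau^{-11/2}.
$$

Extracting the zero modes would lower $b$ by $14-\frac82$, or by $15-\frac82$ if the size is counted. Neither gives zero, so the cancellation assumed in [3] does not occur.

To project on charge $q$, write $\phi_\pm=f_\pm e^{i\vartheta_\pm}/\sqrt2$ and $\vartheta=\vartheta_+-\vartheta_-$. Define

$$
\cosh y=\frac{d^2+f_+^2+f_-^2}{2f_+f_-},\qquad\Sigma=2f_+f_-\sinh y .
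$$

The squared distance between the ends is $f_+^2+f_-^2-2f_+f_-\cos\vartheta$, which equals $-d^2$ at $\vartheta=-iy$. At $\vartheta=-iy+t$ we have $\tau\simeq-it\Sigma/2d$. Multiply (12) by $e^{-iq\vartheta}$ and integrate over $t$. This sets $L^2=q/2\pi\Sigma$, which is the classical throat radius of [3]. The coefficient of $e^{iq\vartheta}$ at large $q$ is then

$$
\mathcal K_q\ \propto\ e^{-S_4}\,q^{9/2}\,\Sigma^{-11/2}\,e^{-qy}.\tag{15}
$$

This holds to all orders in $f_\pm$. For small fields,

$$
e^{-qy}\simeq\Big(\frac{f_+f_-}{d^2}\Big)^q\Big(1-q\,\frac{f_+^2+f_-^2}{d^2}\Big),
$$

which reproduces the vertices of [3]. Their coefficient is therefore

$$
\hat B_q\propto q^{9/4}.
$$

The same steps applied to (9) give $b_B=949/90$ and $B_q\propto q^{1399/360}$ for the bosonic complex scalar.

Our second example is the axiverse of [6]. There $K=-\ln P(s)$, where $s^i=\mathrm{Im}\,\phi^i$ and $P$ is homogeneous of degree $k$. For $k>3$ there are regular wormholes whose velocity has holomorphic and antiholomorphic parts $(v s^i,\bar v s^i)$.

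With subscripts denoting $s$ derivatives, the curvature $\mathcal R_{i\bar\jmath l\bar m}$ is proportional to $K_{ijlm}-K_{ilp}K^{pr}K_{rjm}$. By homogeneity, contracting any two indices of this tensor with $s$ gives twice the Hessian of $K$. Hence $J$ acts on a tangent vector $(z,\bar z)$ as a multiple of

$$
(v\bar v\,z-v^2\bar z,\ \ v\bar v\,\bar z-\bar v^2z).
$$

Its two eigenspaces have dimension $n$. They are parallel, because $K_{ijl}s^l=-2K_{ij}$ implies that transport only rescales $z$ and $\bar z$. One has eigenvalue zero and contains $e$. The other eigenvalue is $-12/k$, since the complex line $\phi^i\propto s^i$ has curvature $-2/k$.

Thus $\mathcal D$ is built from (14) with $n-1$ copies of $\nu=0$ and $n$ copies of $\nu=\sqrt{3/k}$, and

$$
b=\frac{47}6+n\Big(\frac16-\frac1k+\frac6{k^2}\Big).\tag{16}
$$

The entire one-loop factor depends on $P$ only through $n$ and $k$.

Finally, Anglin and Myers asked which wormholes can lose two of their four zero modes and generate a superpotential, as proposed in [18]. Property 3 shows that no regular spherical wormhole does so, whatever the Kähler potential. This agrees with [6], where superpotentials are attributed to the degenerate case $k=3$. As $k\to3$, $F_1=\sin(\pi\nu)/2\nu$ tends to zero and the approximation (12) fails. We have not computed the measure at that point, or for wormholes without spherical symmetry.

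## Appendix A.

Here we establish properties 2, 3 and 4. Our conventions are $\{\gamma_\mu,\gamma_\nu\}=2g_{\mu\nu}$ and $\gamma^{\mu\nu\rho}\nabla_\nu\nabla_\rho\epsilon=\frac12(R^{\mu\nu}-\frac12g^{\mu\nu}R)\gamma_\nu\epsilon$.

The linearized equations of supergravity [19] couple the left-handed gravitino to the right-handed fermions $\chi^{\bar\jmath}$:

$$
\gamma^{\mu\nu\rho}\hat\nabla_\nu\psi_\rho=\slashed P\gamma^\mu\,\alpha\cdot\chi,\qquad
\gamma^\mu\hat\nabla_\mu\chi=\beta\,\gamma^\mu\slashed P\psi_\mu ,\tag{A1}
$$

$$
\alpha_{\bar\jmath}=\frac1{\sqrt2}K_{i\bar\jmath}\frac{d\phi^i}{du},\qquad\beta^{\bar\jmath}=\frac1{\sqrt2}\frac{d\bar\phi^{\bar\jmath}}{du}.
$$

They are invariant under $\delta\psi_\mu=\hat\nabla_\mu\epsilon$, $\delta\chi=\beta\slashed P\epsilon$. The opposite chiralities obey the same equations with $\phi\leftrightarrow\bar\phi$.

The derivative $\hat\nabla$ contains the Kähler and target connections. These have only an $\eta$ component and depend only on $\eta$, so a change of frame removes them. By regularity, this change has finite limits at both ends. It is not anomalous, because the curvatures of these connections and the Pontryagin density all vanish. It rescales the two chiralities of $\theta_\pm$ inversely, and so preserves $d^4\theta_\pm$.

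In the new frame, the geodesic equation makes $\alpha$ and $\beta$ constant, and (2) gives $\alpha\cdot\beta=-3/8$. Write $\chi=\beta\lambda+\chi_\perp$ with $\alpha\cdot\chi_\perp=0$. Then $\slashed\nabla\chi_\perp=0$, and

$$
\gamma^{\mu\nu\rho}\nabla_\nu\psi_\rho=-\tfrac38\slashed P\gamma^\mu\lambda,\qquad\slashed\nabla\lambda=\gamma^\mu\slashed P\psi_\mu ,\tag{A2}
$$

with $\delta\psi_\mu=\nabla_\mu\epsilon$ and $\delta\lambda=\slashed P\epsilon$. This is property 2.

We solve (A2) by a decomposition familiar from cosmological gravitino production [20]. Let $\gamma_0$ be the unit radial Dirac matrix, and let $\hat\gamma_i$ and $D_i$ refer to the unit sphere. The matrices $c_i=\hat\gamma_i\gamma_0$ obey $\{c_i,c_j\}=-2\hat g_{ij}$. On spinors,

$$
\nabla_\eta=\partial_\eta,\qquad\nabla_i=D_i+\tfrac12Hc_i,\qquad\slashed\nabla=a^{-1}\gamma_0\big(\partial_\eta-c^iD_i+\tfrac32H\big).
$$

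The spinor harmonics obey $c^iD_iY=\kappa Y$, with $\kappa=\pm\frac32,\pm\frac52,\dots$. For each of $\kappa=\pm\frac32$ there are two harmonics of each chirality, and these satisfy $D_iY=-\frac\kappa3c_iY$.

The solutions of the free Dirac equation are $a^{-3/2}e^{\kappa\eta}Y$. None decays at both ends, so $\chi_\perp$ has no zero modes.

For the gravitino we use the identities

$$
\gamma^{\eta ij}=-a^{-3}\gamma_0c^{ij},\qquad\gamma^{ijk}=a^{-3}\gamma_0c^{ijk},\qquad c^{ij}c_j=-2c^i,\qquad c^{ijk}c_k=-c^{ij},
$$

together with $c^{ij}D_jY=\kappa c^iY+D^iY$. The part of $\psi_i$ with $c^i\psi_i=D^i\psi_i=0$ decouples and obeys

$$
\psi_i'+\tfrac12H\psi_i-c^jD_j\psi_i=0 .
$$

In an orthonormal frame its solutions scale as $a^{-3/2}e^{\kappa\eta}$ with real $\kappa$. They cannot be $O(r^{-2})$ at both ends.

The remaining fields are sums of terms

$$
\psi_\eta=A_0Y,\qquad\psi_i=A_1c_iY+A_2D_iY,\qquad\lambda=\Lambda\,\gamma_0Y .
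$$

For $|\kappa|>3/2$, a gauge transformation removes $A_2$. It shifts $\Lambda$ by $-u'A_2/a$, which decays. For $|\kappa|=3/2$, $A_2$ can be absorbed into $A_1$. With $A_2=0$, the $\eta$ and $i$ components of the gravitino equation are

$$
(2\kappa+3H)A_1=-\tfrac38u'a\Lambda ,\tag{A3}
$$

$$
(HA_0-HA_1-2A_1')\,c^iY-(A_0+A_1)(\kappa c^iY+D^iY)=-\tfrac38u'a\Lambda\,c^iY .\tag{A4}
$$

If $|\kappa|>3/2$, then $c^iY$ and $D^iY$ are independent, and (A4) gives $A_0=-A_1$. Eliminating $\Lambda$ gives $2A_1'=-(2\kappa+5H)A_1$. Hence

$$
A_1\propto a^{-5/2}e^{-\kappa\eta},\qquad\Lambda\propto(2\kappa+3H)\,a^{-3/2}e^{-\kappa\eta}.
$$

This grows as $r^{|\kappa|-3/2}$ at one end, and is not a zero mode.

If $|\kappa|=3/2$, we still have the gauge freedom to set $\Lambda=0$, because $u'$ never vanishes. Since $|H|<1$, (A3) gives $A_1=0$. Then (A4) reads $(H-\frac23\kappa)A_0=0$, so $A_0=0$.

Every zero mode is therefore of the form $(\nabla_\mu\epsilon,\slashed P\epsilon)$. The fall-off of $\psi_\mu$ forces $\epsilon$ to approach a constant spinor at each end. Because $\slashed P$ is invertible, $\epsilon$ is determined by $\lambda$, and the mode is trivial exactly when both constants vanish. All values of the constants are realized by

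$$
\epsilon_\pm=a^{-3/2}e^{\pm3\eta/2}\,Y_{\pm3/2}.
$$

These are the goldstino modes of [3,6]. They have $\gamma^\mu\psi_\mu=0$, and their fields are $O(r^{-3})$. Counting both chiralities gives four for each end, which is property 3.

The same argument applies whenever (A1) holds with $N$ gravitini, as it does in ungauged N=2 supergravity when the vector fields vanish. Then $\alpha$ and $\beta$ are covariantly constant matrices, and gauge invariance requires $\alpha\beta=-\frac38\mathbf 1_N$. The system splits into $N$ copies of (A2) and free fermions, so there are exactly $4N$ zero modes for each end. In particular, regular spherical N=2 wormholes have no fermionic zero modes beyond the goldstini considered in [8].

For property 4, add $-\frac12\gamma^\mu\slashed\nabla(\gamma\cdot\psi)$ to the left side of the gravitino equation. This gauge has three spin-$\frac12$ ghosts with operator $\slashed\nabla$ [21]. The divergence of the gauge-fixed equation gives $\slashed\nabla^2(\gamma\cdot\psi)=0$. Decaying solutions therefore have $\gamma\cdot\psi=0$, and no new zero modes appear.

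In terms of $\varphi_\mu=\psi_\mu-\frac12\gamma_\mu\,\gamma\cdot\psi$, the equations for both chiralities become

$$
(\slashed\nabla+M)\begin{pmatrix}\varphi_\mu\\ \lambda\end{pmatrix}=0,\qquad M=\begin{pmatrix}0&\frac34P_\mu\\-2P^\nu&0\end{pmatrix}.
$$

The matrix $M$ contains no Dirac matrices. Conjugating with $\gamma_5$ shows that the Pfaffian is $(\det\Delta)^{1/4}$, where

$$
\Delta=(-\slashed\nabla+M)(\slashed\nabla+M)=-\nabla^2-E,\qquad E=-\tfrac14R+\tfrac12\gamma^{\mu\nu}\mathcal F_{\mu\nu}-M^2+\gamma^\mu\nabla_\mu M .
$$

Here $\mathcal F$ is the curvature acting on the vector index.

For a free Dirac spinor, (6) gives

$$
b_{1/2}=\Big\langle\tfrac1{72}R^2-\tfrac7{360}\mathrm{Riem}^2-\tfrac1{45}\mathrm{Ric}^2\Big\rangle=-\tfrac{11}{90}.
$$

The operator $\Delta$ has five such spinors. The terms containing $\mathcal F$ add $(1-\frac13)\langle\mathrm{Riem}^2\rangle$. The terms containing $M$ add

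$$
2\big\langle\mathrm{tr}\,(M^4+\nabla_\mu M\nabla^\mu M+\tfrac16RM^2)\big\rangle .
$$

Now $\mathrm{tr}M^2=2R$ and $\mathrm{tr}M^4=2R^2$. Integrating by parts and using $\nabla^2u=0$,

$$
\langle\mathrm{tr}\,\nabla_\mu M\nabla^\mu M\rangle=-3\langle(\nabla_\mu P_\nu)^2\rangle=3\langle R^{\mu\nu}P_\mu P_\nu\rangle=-2\langle R^2\rangle .
$$

The $M$ terms thus sum to $\frac23\langle R^2\rangle$. Subtracting the ghosts, and multiplying by $-\frac12$ for the power of the determinant, we obtain

$$
-\tfrac12\Big[(5-3)\,b_{1/2}+\tfrac23\langle\mathrm{Riem}^2+R^2\rangle\Big]=\tfrac{11}{90}-\tfrac83=-\tfrac{229}{90}.
$$

Each free Weyl fermion adds $-\frac12b_{1/2}=\frac{11}{180}$. This proves (11).

These numbers can be checked against pure N=4 supergravity. Its on-shell one-loop divergence is purely topological [22], with density $-\frac12E_4$ [16], so the total must be $b=2$. Consider the wormhole supported by its dilaton. The axion has $J=-12$, and there are four copies of (A2).

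There are also six vectors with Lagrangian $\frac14e^{2B}F^2$, where $\nabla^2B=0$ and $(\nabla B)^2=R/2$. After rescaling by $e^B$, each has the operator $-\nabla^2+\mathrm{Ric}+(\nabla B)^2-2\nabla\nabla B$, and two ghosts with operator $-\nabla^2+(\nabla B)^2$. Equation (6) gives the Maxwell value $31/45$, plus

$$
\Big\langle(\nabla B)^4+2(\nabla\nabla B)^2+\tfrac23R(\nabla B)^2\Big\rangle=-\tfrac5{12}\langle R^2\rangle=-\tfrac54 .
$$

The total is

$$
\frac{1259}{120}+\Big(\frac1{90}+\frac{121}{24}\Big)-4\cdot\frac{229}{90}+6\Big(\frac{31}{45}-\frac54\Big)=2,
$$

as required.
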